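# An Eyring–Kramers formula for active Brownian particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the escape from a potential well of an active Brownian particle
$$dX_t=(-\nabla U(X_t)+vN_t)\,dt+\sqrt{2h}\,dW_t$$
in dimension $d\ge2$, where the orientation $N$ is a Brownian motion on the sphere. The speed $v$ and the rotational diffusivity are fixed, and the temperature $h$ tends to $0$. We first show that the exit time $\tau$ is asymptotically exponential, with rate the principal Dirichlet eigenvalue of the generator. When the optimal escape path is unique and non-degenerate, we then prove that
$$\mathbb E[\tau]\sim C_*\,h^{\alpha}\exp\big(S_0/h+S_1/\sqrt h\big),$$
with explicit $S_0>0$, $S_1>0$ and $\alpha$. The assumption on the path holds for a generic well and all speeds in an interval $(0,v_0)$. To our knowledge, only $S_0$ had been predicted, by a formal argument. The proof tests the quasi-stationary distribution and the committor function against time-dependent quasi-modes.

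**Keywords.** Metastability, active particles, Eyring–Kramers formula, principal eigenvalue, quasi-stationary distribution.

**AMS classification.** 60J60, 60F10, 35P15, 82C31.

## 1. Introduction

### 1.1. Purpose of this work

Let $\mathbb T$ be a flat torus of dimension $d\geq2$, let $\mathbb S$ be the unit sphere of $\mathbb R^d$, and set $m=d-1$. Given a smooth $U:\mathbb T\to\mathbb R$ and $v,D,h>0$, we consider
$$dX_t=(-\nabla U(X_t)+vN_t)\,dt+\sqrt{2h}\,dW_t.\tag{1.1}$$
Here $W$ is a standard Brownian motion, and $N$ is an independent diffusion on $\mathbb S$ with generator $D\Delta_n$. This is the standard model of a self-propelled colloid. The pair $(X,N)$ has generator
$$L=h\Delta_x+(-\nabla U+vn)\cdot\nabla_x+D\Delta_n .$$
We denote by $\tau$ the exit time of $X$ from a smooth domain $\Omega\subset\mathbb T$ with nonempty boundary. This covers bounded domains of $\mathbb R^d$, which embed in a large torus.

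When $v=0$, the Eyring–Kramers formula gives the equivalent of $\mathbb E[\tau]$ as $h\to0$ [3, 10]. It was extended to non-reversible diffusions with a Gibbs invariant measure in [12, 13, 14]. Without such a measure, it was predicted in [2] and proved under an orthogonal decomposition of the drift in [15, 17]. In all these works the whole noise vanishes with $h$. In (1.1) the orientation keeps a noise of order one, so the limit $h=0$ is still a diffusion.

For $v>0$, the escape problem has been studied numerically and through various approximations; see for instance [8, 19, 20]. The closest work is that of Woillez, Zhao, Kafri, Lecomte and Tailleur [22]. Using path integrals, they express $\lim h\ln\mathbb E[\tau]$ through a variational problem in which the orientation is steered at no cost. They also obtain a prefactor by matched asymptotics, but only for the one-dimensional run-and-tumble model, whose orientation takes two values. For (1.1) we know of no proof of their exponent, and of no prediction of the next terms.

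We prove two results.

- **R1.** The rescaled exit time converges exponentially fast to an exponential law, and $\mathbb E[\tau]$ is equivalent to the inverse of the principal eigenvalue (Theorem 1).
- **R2.** Both quantities satisfy an Eyring–Kramers type formula, which contains a stretched exponential factor and a non-universal power of $h$ (Theorem 2).

### 1.2. Assumptions

Throughout this work we assume:

**(Well)** *$U$ is a Morse function. It has exactly one local minimum $x_0$ in $\overline\Omega$, and $x_0\in\Omega$.*

A point is *reachable* from $x$ if it lies on a solution of $\dot x=-\nabla U(x)+u(t)$, with $|u|\le v$, issued from $x$. The Lagrangian of [22] and its Legendre transform are
$$I_v(x,\dot x)=\tfrac14\big(|\dot x+\nabla U(x)|-v\big)_+^2,\qquad H_v(x,p)=|p|^2-\nabla U(x)\cdot p+v|p| .$$
Let $V_v(x,y)$ be the infimum of the action $\int I_v\,dt$ over the paths in $\mathbb T$ from $x$ to $y$, of any duration. It is nonincreasing in $v$, and Lipschitz in $(x,y)$ uniformly in $v$. We define the quasi-potentials as the uniform limits
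$$V_-(x)=\lim_{v'\downarrow v}V_{v'}(x_0,x),\qquad V_+(x)=\lim_{v'\downarrow v}\ \inf_{y\notin\Omega}V_{v'}(x,y).$$
By monotonicity, one may put $v'=v$ here for all but countably many $v$.

Let $\Pi$ denote the orthogonal projection onto $\nu^\perp$. In the variables $p=r\nu$, $\nu\in\mathbb S$, Hamilton's equations on $\{H_v=0\}$ read
$$\dot\gamma=-\nabla U(\gamma)+(2r+v)\nu,\qquad \dot\nu=\Pi\operatorname{Hess}U(\gamma)\nu,\qquad r:=\nabla U(\gamma)\cdot\nu-v.\tag{1.2}$$

**Definition 1.** An *escape path* is a solution $(\gamma,\nu):\mathbb R\to\Omega\times\mathbb S$ of (1.2) with $r>0$ which converges exponentially fast, as $t\to\pm\infty$, to points $(x_\pm,\nu_\pm)\in\Omega\times\mathbb S$ such that the numbers $\mu_\pm=\operatorname{Hess}U(x_\pm)\nu_\pm\cdot\nu_\pm$ satisfy $\mu_->0>\mu_+$.

Along an escape path we introduce the symmetric matrices
$$\mathsf A=2r+v\Pi,\qquad \mathsf B=\frac{\dot r}{2r}-\operatorname{Hess}U(\gamma),\qquad \mathsf T=\partial_\nu\operatorname{Hess}U(\gamma),$$
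and the Riccati operators
$$\mathcal F_\pm(R)=\mp(\dot R+\mathsf BR+R\mathsf B)+R\mathsf AR-\mathsf T .$$
Given symmetric matrices $R_\pm(t)$, and with $\xi=x-\gamma(t)$, we set
$$\Theta_-(t,x)=\int_{-\infty}^tr^2+p\cdot\xi+\frac r2R_-\xi\cdot\xi,\qquad \Theta_+(t,x)=\int_t^{\infty}r^2-p\cdot\xi+\frac r2R_+\xi\cdot\xi .$$
Finally, let $S_0=\int_{\mathbb R}r^2\,dt$, which is the action of $\gamma$.

**(Path)** *There is an escape path with the following properties.*

- **(P1)** *$x_-$ is a limit of points reachable from $x_0$, and $x_+$ is a limit of points from which $\mathbb T\setminus\overline\Omega$ is reachable.*
- **(P2)** *There is an open neighbourhood of $x_0$, relatively compact in $\Omega$, whose smooth boundary $\mathcal S$ is crossed outwards and transversally by $\gamma$ at time $0$. Moreover $V_-+V_+>S_0$ on $\mathcal S\setminus\{\gamma(0)\}$.*
- **(P3)** *There are $c,\delta_0>0$ and symmetric matrices $R_\pm(t)$, defined for $\pm t\ge-1$ and bounded with all their derivatives, such that $\mathcal F_\pm(R_\pm)\le-c$ and $V_\pm\ge\Theta_\pm$ for $|\xi|\le\delta_0$. Moreover $R_-(0)+R_+(0)$ is positive definite on $T_{\gamma(0)}\mathcal S$.*

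Condition (P2) expresses the uniqueness of the optimal path. Condition (P3) is a second order optimality condition in Riccati form. No differentiability of $V_\pm$ is required. We show that (Path) holds at small speeds under the following condition, which involves only $U$.

**(Saddle)** *There is a critical point $x_*$ of index $1$ such that the component $\mathcal W$ of $\{U<U(x_*)\}$ containing $x_0$ satisfies $\overline{\mathcal W}\subset\Omega$, and the critical points in $\overline{\mathcal W}$ are exactly $x_0$ and $x_*$. For the flow of $-\nabla U$, one unstable branch of $x_*$ leaves $\overline\Omega$. The other enters $x_0$ tangentially to an eigenvector of the smallest eigenvalue of $\operatorname{Hess}U(x_0)$, and this eigenvalue is simple.*

The last requirement is the generic behaviour of a gradient line near a minimum.

### 1.3. The deterministic dynamical system

Along (1.2), one has $\dot p=\operatorname{Hess}U(\gamma)p$ and $p\cdot\dot\gamma=r^2$. Hence $r\asymp e^{\mu_\pm t}$ as $t\to\pm\infty$. It follows that $\nabla U(x_\pm)=v\nu_\pm$, and that $\nu_\pm$ is an eigenvector of $\operatorname{Hess}U(x_\pm)$. A Taylor expansion gives
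$$\mp\partial_t\Theta_\pm+H_v(x,\mp\nabla\Theta_\pm)=\frac r2\,\mathcal F_\pm(R_\pm)\xi\cdot\xi+O(r|\xi|^3).\tag{1.3}$$

The system has a time reversal symmetry: $(\gamma(-t),-\nu(-t))$ is an escape path for $-U$. This symmetry exchanges $\mathcal F_-$ with $\mathcal F_+$, and $\Theta_-$ with $\Theta_+$.

Under (Path) we have $V_+(x_0)=S_0>0$. Indeed, (P1) gives $V_+(x_0)\le S_0$, while (P2) and (P3) give $V_+(x_0)\ge\min_{\mathcal S}(V_-+V_+)\ge S_0$. For $t\ge-1$ we have $V_+(\gamma(t))\le\int_t^\infty r^2<S_0$, so $x_0\notin\gamma([-1,+\infty])$.

We now define the exponents. At each endpoint $x_\pm$, omitting the index, write
$$\mathsf C=\Big(\operatorname{Hess}U-\frac\mu2\Big)\Big|_{\nu^\perp},\qquad \mathsf T=\begin{pmatrix}\mathsf T_1&\mathsf t^{T}\\ \mathsf t&\mathsf T'\end{pmatrix}\ \text{ on }\mathbb R\nu\oplus\nu^\perp,\qquad \Sigma=(\mathsf C^2+v\mathsf T')^{1/2}.$$
Lemma 8 shows that $\mathsf C^2+v\mathsf T'$ is positive definite under (Path). With $\kappa=m\sqrt{Dv/2}$, set
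$$S_1=\kappa\int_{\mathbb R}\sqrt r\,dt,\qquad\alpha=\alpha_-+\alpha_+,$$
where, with the data at $x_\pm$,
$$\alpha_\pm=\frac1{|\mu|}\Big[\frac{Dm(3m-2)}{16}+\frac12\operatorname{tr}(\mathsf C-\Sigma)+\frac{\kappa^2}{2\mu^2}\big(v|\Sigma^{-1}\mathsf t|^2-\mathsf T_1\big)\Big].\tag{1.4}$$

### 1.4. Main results

The operator $-L$ is elliptic on $\Omega\times\mathbb S$. By the Krein–Rutman theorem it has a principal Dirichlet eigenvalue $\lambda>0$, and its adjoint has a corresponding smooth positive eigenfunction $\rho$, which we normalise by $\int\rho=1$. This is the quasi-stationary distribution:
$$\mathbb E_\rho[\varphi(X_t,N_t);\,t<\tau]=e^{-\lambda t}\int\varphi\rho .\tag{1.5}$$

**Theorem 1.** *Assume (Well) and $V_+(x_0)>0$. Let $\mathcal K$ be a compact subset of $\{V_+>0\}$. There is $c>0$ such that, for $h$ small and $(x,n)\in\mathcal K\times\mathbb S$,*
$$|\lambda\,\mathbb E_{x,n}[\tau]-1|\le e^{-c/h},$$
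*and the law of $\lambda\tau$ under $\mathbb P_{x,n}$ is within $e^{-c/h}$, in total variation, of the exponential law of mean $1$.*

**Theorem 2.** *Assume (Well) and (Path). There is $C_*\in(0,\infty)$ such that, as $h\to0$ and uniformly for $(x,n)$ in compact subsets of $\{V_+>0\}\times\mathbb S$,*
$$\mathbb E_{x,n}[\tau]\sim\frac1\lambda\sim C_*\,h^{\alpha}\exp\Big(\frac{S_0}h+\frac{S_1}{\sqrt h}\Big).\tag{1.6}$$

**Proposition 2.** *Assume (Well) and (Saddle). There is $v_0>0$ such that (Path) holds for every $v\in(0,v_0)$. Hence (1.6) holds for these $v$ and every $D>0$.*

Some comments are in order.

- The exponent $S_0$ is the one predicted in [22]. Since $S_1>0$, the prefactor of $e^{S_0/h}$ exceeds every power of $1/h$. This differs from the passive case, and from the run-and-tumble formula of [22].
- The term $S_1/\sqrt h$ is the cost of holding $N$ within an angle $h^{1/4}$ of $\nu$ during the climb. The rate $\kappa\sqrt{r/h}$ is a zero-point energy, which for $d=2$ appears in the large deviations of the free particle [1]. The same mechanism is behind the formal rate of electron runaway in plasmas, due to Kruskal and Bernstein and to Connor and Hastie; see [4].
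- If $\nu$ is constant and $\gamma$ is a segment parallel to it, then
$$S_0=\int_{x_-}^{x_+}(\partial_\nu U-v)\,ds,\qquad S_1=\kappa\int_{x_-}^{x_+}(\partial_\nu U-v)^{-1/2}\,ds.$$
- We do not have a closed form for $C_*$. It is given by (5.2), which involves two constants attached to the process at $h=0$. We verify (Path) only for $v<v_0$. Some assumption is needed at larger speeds, where the optimal route may switch or the barrier may disappear [22].

### 1.5. Strategy of the proof and organization of the paper

As in [14], we use that $\tau$ is exactly exponential under $\mathbb P_\rho$, and we transfer this to other initial conditions by a leveling result. This gives Theorem 1 in Section 2.

The eigenvalue $\lambda$ is a flux, bilinear in $\rho$ and in the committor function $q$. As in [13, 14], both the generator and its adjoint have to be tested on quasi-modes. Here there is no Gibbs measure from which to build them. In Section 3 we construct instead Gaussian beams [18] which travel along $\gamma$ and carry an angular boundary layer. Their large parameter is $k=r(t)/h$, and their error is integrable in time down to $k\asymp1$, where the process at $h=0$ takes over.

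In Section 4 we deduce weak asymptotics of $\rho$ and $q$. We make them strong by an energy estimate for the conjugated operator, following Nash [16] and Davies [5]. Theorem 2 is proved in Section 5, and Proposition 2 in the Appendix.

The letters $C,c$ denote positive constants independent of $h$, and $h$ is always small enough.

## 2. Leveling results and proof of Theorem 1

In this section we assume (Well) and $V_+(x_0)>0$. Fix a small closed ball $B_0\subset\{V_+>0\}$ centred at $x_0$. Let $q(x,n)$ be the probability that $X$ leaves $\Omega$ before hitting $B_0$.

### 2.1. Rough estimates

The law of $N$ on $[0,T]$ charges every neighbourhood of a continuous path issued from $N_0$ [21]. The unit ball is the convex hull of $\mathbb S$, so Grönwall's lemma gives the following *support property*. Any controlled trajectory on $[0,T]$ is followed by $X$ to any prescribed precision, with $N_T$ in any prescribed open set, with a probability bounded below. The bound is uniform in $N_0$, in small $h\ge0$, and in $X_0$ near the initial point of the trajectory.

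**Lemma 3.** *For every $\varepsilon>0$ there are $T,c>0$ such that, for all $(x,n)$ and all small $h\ge0$,*
$$\mathbb P_{x,n}[\tau\le T\text{ or }X_T\in B(x_0,\varepsilon)]\ge c .$$
*In particular, the hitting time of $B(x_0,\varepsilon)\cup\Omega^c$ exceeds $t$ with probability at most $Ce^{-ct}$.*

*Proof.* Since $U$ is Morse, the points whose gradient trajectory converges to a local minimum form a dense open set. Any point can be steered into this set. The zero control then leads to $x_0$ or out of $\overline\Omega$. We conclude by the support property, compactness and the Markov property. ∎

**Lemma 4.** *Let $V$ be $V_-$ or $-V_+$, and let $\varepsilon>0$. There is a smooth $f$ on $\mathbb T$ with $|f-V|\le\varepsilon$ and $Le^{f/h}\le Ch\,e^{f/h}$.*

*Proof.* Let $f_0$ be the corresponding function for a speed $v'>v$ close to $v$. By the triangle inequality, $H_{v'}(x,\nabla f_0)\le0$ almost everywhere. Let $f=j*f_0$, where $j\ge0$ is a smooth mollifier of radius much smaller than $v'-v$, and set $w=j*|\nabla f_0|$.

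Convexity in $p$ gives $H_v(x,\nabla f)\le-cw$. Since $|\nabla j|^2\le Cj$, the Cauchy–Schwarz inequality gives $|\Delta f|\le C\sqrt w$. Hence
$$e^{-f/h}Le^{f/h}\le-cw/h+C\sqrt w\le Ch.\qquad∎$$

**Proposition 5.** *Let $\mathcal K\subset\{V_+>0\}$ be compact. Then:*

1. *$q\le e^{-(V_+-o(1))/h}$ uniformly;*
2. *$\mathbb P_{x,n}[\tau\le t]\le(1+t)e^{-c/h}$ for $x\in\mathcal K$ and $t\ge0$, and $\lambda\le e^{-c/h}$;*
3. *$\int\rho\,e^{V_-/h}\le e^{o(1)/h}$ and $\int\rho q\to0$.*

*Proof.* Let $t_h=h^{-3/2}$. With $f$ as in Lemma 4, the process $e^{f(X_t)/h-Cht}$ is a supermartingale. Taking $V=-V_+$ gives
$$\mathbb P_{x,n}[\tau\le t_h]\le e^{-(V_+(x)-o(1))/h}.$$
By Lemma 3, $q\le\mathbb P[\tau\le t_h]+Ce^{-ct_h}$, which proves (1).

From $\mathcal K\cup B_0$, with probability at least $1-e^{-c/h}$, the process therefore visits $B_0$ during $[1,t_h]$ without having left $\Omega$. Iterating, $\mathbb P_{x,n}[\tau>i]\ge(1-e^{-c/h})^i$ for all integers $i\geq0$. Together with (1.5), this proves (2).

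Now take $V=V_-$. Use (1.5) at time $t_h$, and the Markov property at the first visit to $\overline B(x_0,\varepsilon)$. This gives
$$e^{-\lambda t_h}\int\rho\,e^{f/h}\le e^{Cht_h}\sup_{B(x_0,\varepsilon)}e^{f/h}+Ce^{-ct_h}e^{C/h}.$$
Since $V_-(x_0)=0$ and $\varepsilon$ is arbitrary, the first claim of (3) follows. Finally, $\int\rho q\le\lambda t_h+Ce^{-ct_h}$. ∎

### 2.2. Proof of Theorem 1

**Step 1. A coupling.** Fix a small $\varepsilon>0$, and start from $B(x_0,\varepsilon)\times\mathbb S$. If the drift of $X$ is removed, the density at time $\varepsilon$ is at least $e^{-C\varepsilon/h}$ on this set. By Girsanov's formula and the Cauchy–Schwarz inequality, an event of probability $a$ for the driftless process has probability at least $a^2e^{-C\varepsilon/h}$ for (1.1).

Any Borel set, or else its complement, covers half of $B(x_0,\varepsilon)\times\mathbb S$. So the laws at time $\varepsilon$ from two such initial points are within $1-e^{-C_1\varepsilon/h}$ in total variation, with $C_1$ independent of $\varepsilon$.

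Now run two copies from arbitrary initial points. Alternate independent motion for the time $T$ of Lemma 3 with a maximal coupling for the time $\varepsilon$, and let the copies move together once they meet. Set $t_*=e^{2C_1\varepsilon/h}$. With probability at least $1-e^{-1/h}$, by time $t_*$ either one copy has left $\Omega$ or they have met.

**Step 2. Conclusion.** Start the second copy from $\rho$. Its exit time $\tau'$ is exponential with parameter $\lambda$. For $\varepsilon$ small and $x\in\mathcal K$, Proposition 5 gives
$$\mathbb P[\tau\ne\tau']\le\mathbb P[\tau\le t_*]+\lambda t_*+e^{-1/h}\le e^{-c/h}.$$
This is the total variation bound. For an arbitrary initial point, the same coupling gives
$$\mathbb P[\tau>1/\lambda]\le e^{-1}+\lambda t_*+e^{-1/h}\le1/2.$$
The Markov property then yields $\mathbb E[(\lambda\tau)^2]\le C$. Therefore $|\lambda\mathbb E[\tau]-1|\le C\,\mathbb P[\tau\ne\tau']^{1/2}$. ∎

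### 2.3. The limit $h=0$

**Lemma 6.** *As $h\to0$, the measure $\rho\,dx\,dn$ converges weakly to a probability measure $\rho_0$, and $q$ converges almost everywhere to a function $q_0$. Under (P1), the support of $\rho_0$ contains $\{x_-\}\times\mathbb S$, and that of $q_0\,dx\,dn$ contains $\{x_+\}\times\mathbb S$.*

*Proof.* **Step 1. Convergence of $\rho$.** By (1.5) and $\lambda\to0$, every limit point of $\rho$ is invariant for the process at $h=0$, and is supported in $\overline\Omega\times\mathbb S$. By the support property, the support of any such measure is stable under controlled motions. The proof of Lemma 3 then shows that it contains $\{x_0\}\times\mathbb S$. Under (P1), it also contains $\{x_-\}\times\mathbb S$.

The brackets of the rotation fields with the drift span $n^\perp\subset T_x\mathbb T$, and one more bracket gives $n$. By Hörmander's theorem [11], the process at $h=0$ is strong Feller. Distinct ergodic measures of a strong Feller process have disjoint supports (see [9]). So there is only one such invariant measure.

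**Step 2. Convergence of $q$.** Let $\sigma_0$ be a smooth defining function of $\Omega$, negative inside. Fix $t$ and the path of $N$, and let $X^0_s(x)$ be the flow at $h=0$. The function $x\mapsto\max_{s\le t}\sigma_0(X_s^0(x))$ is Lipschitz. At a zero where it is differentiable, its gradient is that of some $\sigma_0\circ X^0_s$, and is thus nonzero. The gradient of a Lipschitz function vanishes almost everywhere on a level set, so this zero set is negligible.

Hence $\mathbb P_{x,n}[\tau\le t]$ converges, for almost every $(x,n)$, to its value at $h=0$. Moreover
$$-\sup_{B_0\times\mathbb S}\mathbb P[\tau\le t]\ \le\ q-\mathbb P_{x,n}[\tau\le t]\ \le\ Ce^{-ct},$$
and the left side tends to $0$ by Proposition 5. So $q$ converges almost everywhere to the probability $q_0$ that $\tau<\infty$ at $h=0$. The claim on its support follows from (P1) and the support property. ∎

## 3. Quasi-modes along the escape path

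### 3.1. Setting

From now on we assume (Well) and (Path). We choose $B_0$ inside $\mathcal S$ and disjoint from $\gamma([-1,+\infty])$. Subtracting a small multiple of the identity from $R_\pm$ preserves (P3) and gives
$$V_\pm\ge\Theta_\pm+cr|\xi|^2\qquad\text{for }|\xi|\le\delta_0.\tag{3.1}$$

We treat $\rho$ and $q$ simultaneously.

- **Case $-$.** Keep the original data, and set $g=\rho$, $\mathsf c=0$, $\varepsilon_h=\lambda$.
- **Case $+$.** Set $g(x,n)=q(x,-n)$, $\mathsf c=\Delta U$, $\varepsilon_h=0$. Then replace $U$ and the path by their reversals from Section 1.3.

In Sections 3 and 4 all notation refers to the case at hand, and we drop the index of $R,\Theta,V,\mathcal F$. Time runs over $(-\infty,1]$. The data $\mu>0$, $\mathsf C$ and $\Sigma$ are those of the initial point $x_-$.

Put $\mathcal L=L+\mathsf c+\varepsilon_h$. In both cases $\mathcal L^*g=0$ near $\gamma([-\infty,1])\times\mathbb S$. By Proposition 5,
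$$\int g\le C,\qquad\int g\,e^{V/h}\le e^{o(1)/h}.\tag{3.2}$$
By Lemma 6, $g$ converges weakly to a measure $g_0$ whose support contains $(x_-,\nu_-)$.

Set $\vartheta=\alpha_--m/8+\mathsf c(x_-)/\mu$. Reversal changes $\mathsf C$ into $-\mathsf C$, and $\Delta U(x_+)=\operatorname{tr}\mathsf C_++(1+m/2)\mu_+$. In terms of the original data, the two cases thus give
$$\vartheta_-=\alpha_--\frac m8,\qquad\vartheta_+=\alpha_+-\frac{5m}8-1.\tag{3.3}$$

We use the variables
$$k=\frac rh,\quad\beta=\sqrt{\frac{vk}{2D}},\quad\eta=\sqrt k\,\xi,\quad z=\sqrt\beta\,\Pi n,\quad\mathsf s^2=|\eta|^2+\beta|n-\nu|^2,$$
and the reference weight
$$\hat\psi=e^{\hat\phi},\qquad\hat\phi=\frac\Theta h+\frac\kappa{\sqrt h}\int_{-\infty}^t\sqrt r-\vartheta\ln k .$$
Note that $k\asymp e^{\mu t}/h$, and that $\hat\phi-\Theta/h=O(\sqrt k)$ when $k\ge1$.

We work in the tube $|\xi|\le\delta$, where $\delta\le\delta_0/2$ is small. In it, $\mathcal L^*g=0$, $|\nabla\hat\phi|\ge k/2$, and the right side of (1.3) is at most $-cr|\xi|^2$.

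**Lemma 7.** *When $k\ge1$, one has $\int_{\{\delta/4\le|\xi|\le\delta\}\times\mathbb S}g\hat\psi\le Ce^{-ck}$.*

*Proof.* The function $\Theta/r$ is bounded and Lipschitz in $x$, uniformly in $t$. By (3.1), $\Theta\le-cr$ at the zeros of $V$ with $\delta/8\le|\xi|\le2\delta$. By compactness, points where $V$ is small are close to zeros of $V$. So there is $\varepsilon>0$ such that $\Theta\le-cr$ at the points of the shell where $V\le\varepsilon$.

At its other points, $\Theta\le\min(Cr,V-cr)\le V-c'$ for some $c'>0$. We conclude by (3.2) and $k\le C/h$. ∎

### 3.2. The coefficients of the quasi-mode

**Lemma 8.** *The equation $\mathcal F(Q)=0$ has a bounded symmetric solution on $(-\infty,1]$ with $Z:=R-Q\ge c$. It converges exponentially fast at $-\infty$. Set $\mathsf M=\mathsf B+\mathsf AQ$. All solutions of*
$$\dot\ell+\mathsf M^T\ell=\frac\kappa2Q\nu\tag{3.4}$$
*converge exponentially fast to the same limit at $-\infty$. Moreover $\mathsf C^2+v\mathsf T'>0$, and the right side of*
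$$\dot a=\Big(\vartheta+\frac m8\Big)\frac{\dot r}r-\frac12\mathsf A\ell\cdot\ell+\frac\kappa2\nu\cdot\ell-\frac12\operatorname{tr}(\mathsf AQ)-\mathsf c(\gamma)+\frac{|\dot\nu|^2}{4D}-\frac{Dm(3m-2)}{16}\tag{3.5}$$
*tends to $0$ exponentially fast at $-\infty$.*

*Proof.* **Step 1. Existence.** We use the following comparison principle. If $\mathcal F(R_1)\le\mathcal F(R_2)$, then $(R_1-R_2)\eta\cdot\eta$ is nonincreasing along the solutions of $\dot\eta=(\mathsf B+\frac12\mathsf A(R_1+R_2))\eta$. So the inequality $R_1\ge R_2$ propagates backwards in time.

Take $\varepsilon>0$ with $\mathcal F(R-\varepsilon)\le0$, and solve $\mathcal F(Q)=0$ backwards from $Q(1)=R(1)-\varepsilon$. Then $Q\le R-\varepsilon$. On bounded intervals, $Q$ is bounded below by the solution of the same equation without its quadratic term.

At $-\infty$ we have $\mathsf B\to-\operatorname{diag}(\mu/2,\mathsf C)$ and $\mathsf A\to\operatorname{diag}(0,v)$. So there is $t_1$ such that $\mathcal F(-j)=j(j\mathsf A-2\mathsf B)-\mathsf T\ge0$ on $(-\infty,t_1]$ for all large $j$. Hence $Q$ is global and bounded.

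**Step 2. Convergence.** We have
$$\dot Z+\mathsf M^TZ+Z\mathsf M=\mathcal F(R)-Z\mathsf AZ\le-c.$$
So the flow of $\dot\eta=\mathsf M\eta$ is uniformly exponentially stable forward in time. For $s\in[0,1]$, the difference $Y(t)=Q(t)-Q(t-s)$ solves
$$\dot Y+\mathsf M(t)^TY+Y\mathsf M(t-s)=O(e^{ct}).$$
By Duhamel's formula, $Y=O(e^{c't})$. Thus $Q$ converges exponentially fast, and the limit of $\mathsf M$ is a stable matrix. The claim on (3.4) follows in the same way.

**Step 3. The limits.** Let $Q_1,\mathsf u,Q'$ be the blocks of $Q(-\infty)$. The limiting equation reads
$$(\mathsf C-vQ')^2=\mathsf C^2+v\mathsf T',\qquad(\mathsf C-vQ'+\mu/2)\mathsf u=-\mathsf t,\qquad\mu Q_1=v|\mathsf u|^2-\mathsf T_1 .$$
The limit of $\mathsf M$ is block triangular, with diagonal blocks $-\mu/2$ and $-(\mathsf C-vQ')$. Stability forces $\mathsf C-vQ'=\Sigma>0$. Hence $\operatorname{tr}(\mathsf AQ)\to\operatorname{tr}(\mathsf C-\Sigma)$.

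The limit of $\ell$ has components $\ell'=-\frac\kappa2\Sigma^{-1}\mathsf u$ and $\ell_1=-\frac\kappa\mu(Q_1+v\,\mathsf u\cdot\Sigma^{-1}\mathsf u)$. Therefore
$$\frac12\mathsf A\ell\cdot\ell-\frac\kappa2\nu\cdot\ell\ \to\ \frac{\kappa^2}{2\mu^2}\big(v|\Sigma^{-1}(\Sigma+\mu/2)\mathsf u|^2-\mathsf T_1\big)=\frac{\kappa^2}{2\mu^2}\big(v|\Sigma^{-1}\mathsf t|^2-\mathsf T_1\big).$$
By (1.4) and the definition of $\vartheta$, the right side of (3.5) tends to $0$. ∎

We fix $Q$, leave $\ell(1)\in\mathbb R^d$ arbitrary, and define $a$ by (3.5) and $a(-\infty)=0$. For fixed $t$, the vector $\ell(t)$ can take any value, and $a(t)$ is a polynomial of degree at most $2$ in $\ell(t)$.

### 3.3. The angular layer

Let $\phi(t,x)$ be smooth and let $P=\nabla_x\phi$. Assume that $k\ge1$, that $|P|\ge k/4$, and that $P$ and its derivatives in $(t,x)$ up to order $3$ are $O(k)$. We associate with $\phi$ the quantities
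$$\omega=\frac P{|P|},\quad b=\sqrt{\frac{v|P|}{2D}},\quad y=1-n\cdot\omega,\quad n_\perp=n-(n\cdot\omega)\omega,$$
$$\mathcal D=\partial_t+(-\nabla U+v\omega+2hP)\cdot\nabla_x,\qquad w=\frac{\mathcal D\omega}{2D},\qquad G=-by+w\cdot n .$$
Note that $w\perp\omega$, $w=O(1)$, $hb^2=O(1)$ and $mDb=\kappa|P|^{1/2}$.

**Lemma 9.** *One has $e^{-\phi-G}(\partial_t+\mathcal L)e^{\phi+G}=\mathcal E(\phi)+\mathcal R$, where*
$$\mathcal E(\phi)=\partial_t\phi+h|P|^2-\nabla U\cdot P+v|P|-\kappa|P|^{1/2}$$
*and*
$$\mathcal R=h\Delta\phi+\mathsf c-D|w|^2+\Big(mD-\frac{\mathcal Db}b\Big)by-Db^2y^2+\frac{vb}{|P|}\operatorname{Hess}\phi\,n_\perp\cdot n_\perp+O\big(b^{-1}+\sqrt y\,(1+by)\big).$$

*Proof.* Since $v|P|=2Db^2$, the left side equals
$$\mathcal E(\phi)+mDb-2Db^2y+h\Delta\phi+\mathsf c+\varepsilon_h$$
plus the five terms below. We expand them using $|n_\perp|^2=y(2-y)$, $n-\omega=n_\perp-y\omega$ and $\omega\cdot\mathcal Dw=-2D|w|^2$:
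$$\begin{aligned}
\mathcal DG&=-y\,\mathcal Db+2Db\,w\cdot n-2D|w|^2+O(\sqrt y),\\
v(n-\omega)\cdot\nabla_xG&=vb|P|^{-1}\operatorname{Hess}\phi\,n_\perp\cdot n_\perp+O(\sqrt y+by^{3/2}),\\
h(\Delta_xG+|\nabla_xG|^2)&=O(b^{-1}+y),\\
D\Delta_nG&=-mDb+mDby+O(\sqrt y),\\
D|\nabla_nG|^2&=2Db^2y-Db^2y^2-2Db\,w\cdot n+D|w|^2+O(y+by^{3/2}).
\end{aligned}$$
Summing, and using $\varepsilon_h=O(h)$, gives the result. ∎

### 3.4. Quasi-modal estimates

Let $\phi=\hat\phi-\frac12Z\eta\cdot\eta+\ell\cdot\eta+a$, and let $G$ be associated with $\phi$. Let $\chi_0:\mathbb R_+\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Our quasi-mode is
$$\psi=\chi_0(k^{-1/100}\mathsf s)\,e^{\phi+G}\Big(1+\frac{\mathsf p}\beta\Big),\qquad\mathsf p=-\frac{|z|^4}{32}+\frac v{4D}Qz\cdot z+\Big(\frac{3m-2}{32}-\frac{\dot r}{16Dr}\Big)|z|^2 .$$

**Proposition 10.** *There is $K_0$ such that the following holds in the tube, when $k\ge K_0$.*

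1. *One has $0\le\psi\le Ce^{-c\mathsf s^2}\hat\psi$. As $k\to\infty$, uniformly for bounded $\mathsf s$,*
$$\psi/\hat\psi=\exp\big(-\tfrac12Z\eta\cdot\eta+\ell\cdot\eta+a-\tfrac12|z|^2\big)+o(1).$$
2. *One has $|(\partial_t+\mathcal L)\psi|\le Ck^{-1/4}\hat\psi$.*
3. *There is a smooth $\Psi$, with $0\le\Psi\le C\hat\psi$ and $h|\nabla_x\Psi|\le C\hat\psi$, such that*
$$(\partial_t+\mathcal L)\Psi\le-\hat\psi+C\psi,\qquad(\partial_t+\mathcal L)(k^{-1/2}\hat\psi)\le-\hat\psi+\Psi .$$

*Proof.* **Step 1. Proof of (1) and (2).** We work on the support of $\psi$. There, $\simeq$ denotes equality up to $O(k^{-1/4}(1+\mathsf s)^C)$.

We have $P=k\nu+\sqrt k\,(Q\eta+\ell)$. Hence $\sqrt b\,n_\perp\simeq z$, $by\simeq|z|^2/2$ and $w\cdot n\simeq0$. Also $by\ge c\beta|n-\nu|^2-C$. Since $Z\ge c$, item (1) follows.

Next we expand $\mathcal E(\phi)$, using $\partial_t\eta=\frac{\dot r}{2r}\eta-\sqrt k\,\dot\gamma$. The terms of order $k$ and $\sqrt k$ cancel, by (1.2) and the choice of $\hat\phi$. What remains is
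$$\mathcal E(\phi)\simeq\frac12\mathcal F(Q)\eta\cdot\eta+\Big(\dot\ell+\mathsf M^T\ell-\frac\kappa2Q\nu\Big)\cdot\eta+\dot a-\vartheta\frac{\dot r}r+\frac12\mathsf A\ell\cdot\ell-\frac\kappa2\nu\cdot\ell .$$
Moreover $\mathcal D\omega\simeq\dot\nu$ and $\mathcal Db/b\simeq\dot r/2r$, so
$$\mathcal R\simeq r\operatorname{tr}Q+\mathsf c(\gamma)-\frac{|\dot\nu|^2}{4D}+\Big(\frac{mD}2-\frac{\dot r}{4r}\Big)|z|^2-\frac D4|z|^4+vQz\cdot z .$$

The factor $1+\mathsf p/\beta$ contributes
$$D(\Delta_n+2\nabla_nG\cdot\nabla_n)\frac{\mathsf p}\beta\simeq D(\Delta_z-2z\cdot\nabla_z)\mathsf p,$$
where $z\in\nu^\perp$. Its other contributions are $\simeq0$. By the choice of $\mathsf p$,
$$\mathcal R+D(\Delta_z-2z\cdot\nabla_z)\mathsf p\simeq\frac12\operatorname{tr}(\mathsf AQ)+\mathsf c(\gamma)-\frac{|\dot\nu|^2}{4D}+\frac{Dm(3m-2)}{16}-\frac{m\dot r}{8r}.$$
Adding $\mathcal E(\phi)$ gives $\simeq0$, by $\mathcal F(Q)=0$, (3.4) and (3.5).

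The Gaussian factor in (1) absorbs the powers of $\mathsf s$. It also absorbs the derivatives of the cutoff, which are polynomial in $k$ and supported in $\mathsf s\ge k^{1/100}/2$. This proves (2).

**Step 2. Proof of (3).** Now let $b,y,G$ be associated with $\hat\phi$, and set $\tilde\psi=e^{G}\hat\psi\asymp e^{-by}\hat\psi$. Since $|\omega-\nu|\le C|\xi|$, we have $\mathsf s^2\asymp|\eta|^2+by$. By (1.3) and $\big||P|^{1/2}-\sqrt k\big|\le C|\eta|$,
$$\mathcal E(\hat\phi)\le C-c|\eta|^2.\tag{3.6}$$
Lemma 9 and item (1) then give
$$(\partial_t+\mathcal L)\tilde\psi\le(C-c|\eta|^2-cb^2y^2)\tilde\psi\le-\tilde\psi+C\psi .$$
On the other hand,
$$(\partial_t+\mathcal L)\hat\psi=\big(\mathcal E(\hat\phi)+mDb-2Db^2y+O(1)\big)\hat\psi .$$
As $b\asymp\sqrt k$, it follows that
$$(\partial_t+\mathcal L)(k^{-1/2}\hat\psi)\le(C-cby)\hat\psi\le-\hat\psi+C_1\tilde\psi .$$
We take $\Psi=C_1\tilde\psi+k^{-1/2}\hat\psi$. ∎

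## 4. Sharp asymptotics of $\rho$ and $q$

Let $\chi(\xi)\in[0,1]$ be smooth, equal to $1$ for $|\xi|\le\delta/3$ and supported in $|\xi|\le2\delta/3$. We take $K_0$ so large that $\chi=1$ on the support of $\psi$.

### 4.1. Weak asymptotics

**Proposition 11.** *There is $c_*>0$, independent of $\ell(1)$, such that $\int g\psi(t)\to c_*$ for every $t\in[-1,1]$. Moreover $\int g\chi\hat\psi(t)\le C$ on $[-1,1]$.*

*Proof.* Set
$$J_0=\int g\psi,\qquad J_1=\int g\chi\Psi,\qquad J_2=\int g\chi\hat\psi.$$
Since $\mathcal L^*g=0$, we have $\frac d{dt}\int g\varphi=\int g(\partial_t+\mathcal L)\varphi$ for every $\varphi$ supported in the tube. By Lemma 7, derivatives of $\chi$ contribute $O(e^{-ck})$.

For $K\ge K_0$, let $t_K$ be the first time at which $k=K$. Then $t_K\to-\infty$ as $h\to0$, and $k\ge K$ on $[t_K,1]$.

**Step 1. A supersolution.** Let $\epsilon(t)=(e^{\mu t}/h)^{-1/5}\asymp k^{-1/5}$, and set $\Phi=\epsilon(A\psi+\Psi)\ge0$. Choose first $A$ and then $K_0$ large. Proposition 10 gives
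$$(\partial_t+\mathcal L)\Phi\le\epsilon\Big(-\frac{\mu A}5\psi+CAk^{-1/4}\hat\psi-\hat\psi+C\psi\Big)\le-\frac\epsilon2\hat\psi\le-|(\partial_t+\mathcal L)\psi|.\tag{4.1}$$
Therefore
$$|J_0'|\le-\big(\epsilon(AJ_0+J_1)\big)'+Ce^{-ck}.$$
Integrating, we obtain for $t\in[t_K,1]$
$$|J_0(t)-J_0(t_K)|\le CK^{-1/5}(J_0+J_1)(t_K)+Ce^{-cK}.\tag{4.2}$$

**Step 2. Boundedness.** At time $t_{K_0}$ the weight $\hat\psi$ is bounded, and so are $J_0,J_1,J_2$. By (4.2), $J_0\le C$ on $[t_{K_0},1]$.

Item (3) of Proposition 10 now gives $J_1'\le-cJ_1+C$, so $J_1\le C$. It also gives $(k^{-1/2}J_2)'\le-J_2+C$. Hence $J_2'\le\sqrt k\,(C-J_2/2)$, and $J_2\le C$.

**Step 3. Convergence.** Fix $K$ and let $h\to0$. At time $t_K$,
$$\frac1h\int_{-\infty}^{t_K}r^2\to0,\qquad\frac1{\sqrt h}\int_{-\infty}^{t_K}\sqrt r\to\frac{2\sqrt K}\mu,\qquad a\to0 .$$
The coefficients $\gamma,\nu,Q,\ell$ converge, together with their derivatives. So $\psi(t_K)$ converges uniformly to a continuous function $\psi_K$, which does not depend on $\ell(1)$. Thus $J_0(t_K)\to\int\psi_K\,dg_0$. By (4.2) and Step 2,
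$$\limsup_{h\to0}\Big|J_0(t)-\int\psi_K\,dg_0\Big|\le CK^{-1/5},$$
with $C$ independent of $K$. Therefore
$$c_*=\lim_{K\to\infty}\int\psi_K\,dg_0\tag{4.3}$$
exists, and $J_0(t)\to c_*$.

**Step 4. Positivity.** By (4.1), $\psi-\Phi$ is a subsolution of $\partial_t+\mathcal L$. By Kato's inequality, so is $(\psi-\Phi)_+$, which is supported in the support of $\psi$. Hence
$$J_0(t)\ge\int g(\psi-\Phi)_+(t)\ge\int g(\psi-\Phi)_+(t_K).$$
On $\{\mathsf s\le1\}$ we have $\psi\ge c\hat\psi$, while $\Phi(t_K)\le CK^{-1/5}\hat\psi$. For $K$ large and fixed, $(\psi-\Phi)(t_K)$ is thus bounded below on a fixed neighbourhood of $(x_-,\nu_-)$. This point lies in the support of $g_0$, so $c_*>0$. ∎

### 4.2. Strong asymptotics

In the variables $(x/h,n/\sqrt h)$, the operator $h\mathcal L^*$ is uniformly elliptic with bounded smooth coefficients. Interior estimates therefore give, wherever $\mathcal L^*g=0$ on $B(x,h)\times\mathbb S$,
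$$(g+h|\nabla_xg|)(x,n)\le h^{-C}\int_{B(x,h)\times\mathbb S}g.\tag{4.4}$$

Let $u=\chi g\hat\psi$, and let $b,y$ be associated with $\hat\phi$. With norms in $L^2(dx\,dn)$, set
$$\mathcal N(t)=h^{\frac d2+\frac m4}\Big(\|(1+\mathsf s)u\|^2+h\|\nabla_xu\|^2+\|\nabla_nu+bu\nabla_ny\|^2\Big).$$
We denote by $u^\sharp$ the function $k^{-d/2}\beta^{-m/2}u$, written in the coordinates $(\eta,z)$ near $n=\nu$.

**Proposition 12.** *One has $\int_{-1/2}^{1/2}\mathcal N\,dt\le C$. Let $|t|\le\frac12$. Along any sequence $h\to0$ on which $\mathcal N(t)$ is bounded,*
$$u^\sharp\to f_t(\eta)e^{-|z|^2/2}\qquad\text{in }L^2_{\rm loc},$$
*where $f_t$ is positive and does not depend on the sequence.*

*Proof.* **Step 1. Energy estimate.** The function $u_0=g\hat\psi$ solves
$$\partial_tu_0=h\Delta_xu_0-(-\nabla U+vn+2hP)\cdot\nabla_xu_0+D\Delta_nu_0+\big(\mathcal E(\hat\phi)+mDb-2Db^2y+O(1)\big)u_0 .$$
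Since $\Delta_ny=m(1-y)$ and $|\nabla_ny|^2=y(2-y)$,
$$-\|\nabla_nu\|^2+\int(mb-2b^2y)u^2=-\|\nabla_nu+bu\nabla_ny\|^2+\int(mby-b^2y^2)u^2 .$$
Multiply the equation by $\chi^2u_0$ and integrate. The transport field has bounded divergence. For $t\in[-1,1]$, the terms containing derivatives of $\chi$ are $O(e^{-c/h})$, by Lemma 7 and (4.4). With (3.6), the quantity $E=h^{d/2+m/4}\|u\|^2$ satisfies
$$E'+c\,\mathcal N\le CE+1.\tag{4.5}$$

We also have $h^{d/2+m/4}\sqrt h\,\|\nabla_nu\|^2\le C\mathcal N$. Nash's inequality [16] states that
$$\|f\|_2^{2+4/(2d-1)}\le C\|f\|_{H^1}^2\|f\|_1^{4/(2d-1)}.$$
It holds on the product of $\mathbb R^d$ with an $m$-sphere of radius at least $1$, uniformly in the radius. We apply it to $h^{d/2+m/4}u$ in the variables $(h^{-1/2}\xi,h^{-1/4}n)$. The $L^1$ norm of this function is $\int u$, which is bounded by Proposition 11. Hence $E^{1+2/(2d-1)}\le C\mathcal N$.

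Inserting this in (4.5) gives $E\le C$ on $[-\frac12,1]$, whatever the value of $E(-1)$. Integrating (4.5) then proves the first claim.

**Step 2. Identification of the limit.** If $\mathcal N(t)$ is bounded, then $u^\sharp$ is bounded in $H^1_{\rm loc}$, and $(\nabla_z+z)u^\sharp\to0$ in $L^2_{\rm loc}$. Every limit point in $L^2_{\rm loc}$ is thus of the form $f(\eta)e^{-|z|^2/2}$ with $f\ge0$.

We pass to the limit in $\int g\psi=\int u\,\psi/\hat\psi$, using item (1) of Proposition 10 and Proposition 11. This gives
$$\int_{\mathbb R^d}f(\eta)\,e^{-\frac12Z(t)\eta\cdot\eta+\ell(t)\cdot\eta}\,d\eta=c_*\,\pi^{-m/2}e^{-a(t)}.\tag{4.6}$$
Here $\ell(t)$ is arbitrary, and $a(t)$ is a polynomial of degree at most $2$ in $\ell(t)$. So (4.6) determines $f$. It also shows that $fe^{-Z\eta\cdot\eta/2}$ is a positive multiple of a Gaussian density. ∎

## 5. Proof of Theorem 2

By Theorem 1, it suffices to show that
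$$\Lambda_h=\lambda\,h^\alpha e^{S_0/h+S_1/\sqrt h}$$
has a limit in $(0,\infty)$. We return to the original time and orientation, and index by $\pm$ the objects of the two cases.

**Step 1. A flux identity.** Let $\sigma$ be the signed distance to $\mathcal S$, positive outside. Let $\Xi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For small $|t|$, set
$$\zeta=\Xi\big((\sigma-\sigma(\gamma(t)))/\sqrt h\big).$$
The function $1-\zeta q$ is smooth and vanishes on $\partial\Omega\times\mathbb S$. Testing the equation of $\rho$ against it gives
$$\lambda\Big(1-\int\rho\zeta q\Big)=\int\rho\,L(\zeta q)=\int\rho\,\big(qL\zeta+2h\nabla\zeta\cdot\nabla_xq\big).\tag{5.1}$$
The left side is $\lambda(1+o(1))$ by Proposition 5. The last integrand is supported in the slab $|\sigma-\sigma(\gamma(t))|\le\sqrt h$.

**Step 2. Localization.** By (P3), there are $\delta_1<\delta/4$ and $t_1>0$ such that, for $|t|\le t_1$,
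$$(R_-+R_+)\eta\cdot\eta\ge c|\eta|^2-C$$
on the part of the slab where $|\xi|\le\delta_1$. By (P2), after decreasing $t_1$, we have $V_-+V_+\ge S_0+c$ on the rest of the slab. By Proposition 5 and (4.4), the rest of the slab contributes $O(e^{-(S_0+c/2)/h})$ to (5.1).

**Step 3. The main term.** For $|\xi|\le\delta_1$, we have $\rho=u_-/\hat\psi_-$ and $q=u_+/\hat\psi_+$. Moreover
$$\hat\psi_-\hat\psi_+=e^{S_0/h+S_1/\sqrt h}\,k^{-\vartheta_--\vartheta_+}\,e^{\frac12(R_-+R_+)\eta\cdot\eta}.$$
On this part of the slab, the integrand of (5.1) equals
$$\frac{u_-}{\sqrt h\,\hat\psi_-\hat\psi_+}\Big[\Xi'\,\nabla\sigma\cdot\big((-\nabla U+vn-2\nabla\Theta_+)u_++2h\nabla_xu_+\big)+O(\sqrt h)\,u_+\Big].$$

Consider a sequence $h\to0$ along which both energies $\mathcal N_\pm$ are bounded at the point $\gamma(t)$. The term $2h\nabla_xu_+$ is then negligible. By Step 2 and the bound on $\|\mathsf su_\pm\|$, the region $\mathsf s\ge A$ contributes a share which tends to $0$ as $A\to\infty$, uniformly in $h$. For bounded $\mathsf s$,
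$$-\nabla U+vn-2\nabla\Theta_+\to-\nabla U(\gamma)+v\nu+2p=\dot\gamma .$$
By (3.3), the total power of $k$ is
$$\vartheta_-+\vartheta_++\frac d2+\frac m4=\alpha-\frac12.$$
Proposition 12 therefore gives $\Lambda_h\to\mathcal J(t)$ along this sequence, where
$$\mathcal J(t)=\pi^{m/2}\Big(\frac v{2D}\Big)^{m/4}r^{\alpha-\frac12}\,(\nabla\sigma\cdot\dot\gamma)\int_{\mathbb R^d}\Xi'\Big(\frac{\nabla\sigma\cdot\eta}{\sqrt r}\Big)f_-f_+\,e^{-\frac12(R_-+R_+)\eta\cdot\eta}\,d\eta.\tag{5.2}$$
All coefficients are evaluated at $\gamma(t)$, and $f_\pm$ are determined by (4.3) and (4.6). By transversality, $\mathcal J(t)\in(0,\infty)$. It does not depend on the sequence.

**Step 4. Conclusion.** Let $\Lambda\in[0,\infty]$ be the limit of $\Lambda_h$ along some sequence. By Proposition 12 and Fatou's lemma, for almost every $|t|\le t_1$ both energies are bounded along a subsequence. Hence $\Lambda=\mathcal J(t)$ for almost every $|t|\le t_1$.

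It follows that all limit points of $\Lambda_h$ coincide and lie in $(0,\infty)$. This proves (1.6), with $C_*=1/\mathcal J(t)$. ∎

## Appendix. Proof of Proposition 2

A superscript $0$ refers to $v=0$. Let $\gamma^0$ be the solution of $\dot\gamma=\nabla U(\gamma)$ which joins $x_0$ to $x_*$. Set $\nu^0=\nabla U/|\nabla U|$ and $\mathsf H=\operatorname{Hess}U(\gamma^0)$. Then $(\gamma^0,\nu^0)$ solves (1.2) with $v=0$.

**Step 1. Existence of the escape path.** The vector field (1.2) on $\mathbb T\times\mathbb S$ depends smoothly on $v\in\mathbb R$. At $v=0$, its linearization at each endpoint is block triangular. Its eigenvalues are $\mu_\pm$, $-\lambda_i$ and $\lambda_i-\mu_\pm$, where the $\lambda_i$ are the $m$ other eigenvalues of the Hessian.

By (Saddle), both endpoints are hyperbolic. The unstable manifold of the first and the stable manifold of the second have dimension $d$, in a space of dimension $2d-1$.

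These manifolds meet transversally. Indeed, a common tangent vector gives a bounded solution $(\xi,\delta p)$ of the linearized Hamilton equations. With $\theta=\delta p-\mathsf H\xi$, these read
$$\dot\theta=-\mathsf H\theta,\qquad\dot\xi=\mathsf H\xi+2\theta .$$
Boundedness at $-\infty$ forces $\theta=0$. Boundedness at $+\infty$ then forces $\xi\in\mathbb R\dot\gamma^0$.

A transverse connection between hyperbolic equilibria persists under perturbation. For small $v$ we thus obtain an escape path which converges to $(\gamma^0,\nu^0)$ uniformly on $\mathbb R$, with uniform exponential bounds. In particular, $\mathsf A,\mathsf B,\mathsf T$ and $\int_{-\infty}^tr^2$ converge uniformly as $v\to0$.

The constant control $v\nu_-$ leads from $x_0$ to the attracting equilibrium $x_-$. For the constant control $v\nu_+$, the point $x_+$ is a hyperbolic equilibrium, and one of its unstable branches leaves $\overline\Omega$. This proves (P1).

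**Step 2. The quasi-potentials.** We claim that $V_\pm\to V_\pm^0$ uniformly as $v\to0$, where $V^0_\pm$ are defined with the action $I_0$.

Clearly $V_v\le V_0$. Conversely, fix $\varepsilon>0$. We have
$$I_v\ge I_0-\frac v2(|\dot x|+|\nabla U|),\qquad I_0-\frac12\dot x\cdot\nabla U=\frac14(|\dot x|^2+|\nabla U|^2).$$
So, for $v$ small,
$$I_v\ge(1-\varepsilon)I_0+\frac\varepsilon2\dot x\cdot\nabla U$$
outside the $\varepsilon$-balls around the critical points. Given a path, remove successively, for each of these balls, the part between its first entrance and its last exit. This yields $V_v\ge(1-\varepsilon)V_0-C\varepsilon$, and proves the claim.

Next we use the classical identity $I_0=\frac14|\dot x-\nabla U|^2+\dot x\cdot\nabla U$ [7]. It has the following consequences.

- (a) $V^0_-\ge U-U(x_0)$ everywhere, and $V_+^0\ge U(x_*)-U$ on $\mathcal W$.
- (b) $V_+^0>0$ at any point whose descending gradient line enters $\mathcal W$ without leaving $\Omega$. Indeed, a path of small action follows this line into $\mathcal W$. This applies in particular on $\partial\mathcal W\setminus\{x_*\}$.
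- (c) $V_+^0(x)>U(x_*)-U(x)$ for $x\in\mathcal W$ outside the closure of $\gamma^0$. Indeed, the ascending line from $x$ crosses $\partial\mathcal W$ transversally at some $x'\ne x_*$. If equality held, minimizing paths would follow this line up to $x'$. They would then pay the extra action $V_+^0(x')>0$, a contradiction.

**Step 3. The matrix $R_+$.** Write $x-x_*=(\xi_1,\xi')$ in $\mathbb R\nu_+^0\oplus(\nu^0_+)^\perp$. The stable manifold of $x_*$ is smooth and tangent to $\{\xi_1=0\}$. By (b), there is $C_0$ such that $V_+^0>0$ at the points $x\ne x_*$ near $x_*$ with $\xi_1\le-C_0|\xi|^2$.

At $v=0$ and $t\to+\infty$, we have $\mathsf A\to0$ and $\mathsf B\to\operatorname{diag}(|\mu_+|/2,-\mathsf C_+)$, with $\mathsf C_+>0$. Take $R_+=j\operatorname{diag}(1,-\mathrm{Id})$, with $j>8C_0$ large. Then $\mathcal F_+(R_+)\le-1$ for $t$ large and $v$ small.

Fix a small $\delta_+\le1/j$ such that the right side of (1.3) is nonpositive for $|\xi|\le\delta_+$. On the sphere $|x-x_*|=\delta_+$ there are two cases.

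- If $\xi_1\le-2C_0\delta_+^2$, then $V_+^0\ge c$.
- Otherwise, $-\xi_1+\frac12R_+\xi\cdot\xi\le(4C_0-j/2)\delta_+^2<0$.

Recall that $\Theta_+=O(r)$ and $\int_t^\infty r^2=O(r^2)$. We now choose the origin of time late enough. Then, for $t\ge-1$ and $v$ small, $\Theta_+\le V_+$ on the sphere $|x-\gamma(t)|=\delta_+$. We may also require that $\mathsf H(0)+rR_+$ be positive definite on $\nu^0(0)^\perp$.

Let $\mathcal S=\mathcal W\cap\{U=U(\gamma^0(0))\}$. For $v>0$, we normalise time so that $\gamma(0)\in\mathcal S$.

**Step 4. The matrix $R_-$.** At $v=0$, solve
$$\dot\Gamma=\mathsf H\Gamma+\Gamma\mathsf H-(2+r)$$
backwards from $\Gamma(1)=j'\,\mathrm{Id}$. At $-\infty$, the homogeneous solutions are $O(e^{2\mu_-t})$, while $r$ and $\dot{\mathsf H}$ are $O(e^{\mu_-t})$. Hence $c\le\Gamma\le C$, and $\Gamma=\mathsf H^{-1}+O(r)$ near $-\infty$.

So $R_-=(\mathsf H-\Gamma^{-1})/r$ is bounded. Since $r\mathsf T=\dot{\mathsf H}$, a direct computation gives $\mathcal F^0_-(R_-)=-\Gamma^{-2}$. This equation also bounds the derivatives of $R_-$. For $j'$ large, $R_-(0)+R_+(0)$ is positive definite on $T_{\gamma^0(0)}\mathcal S=\nu^0(0)^\perp$. Moreover, by (a),
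$$V^0_--\Theta_-^0\ge\tfrac12\Gamma^{-1}\xi\cdot\xi-C|\xi|^3 .$$

We keep the same $R_-$ for $v>0$. By Steps 1 and 2, there is $\delta_->0$ such that, for $v$ small and $t\le1$:

- $\mathcal F_-(R_-)\le-c$;
- the right side of (1.3) is nonpositive for $|\xi|\le\delta_-$;
- $\Theta_-\le V_-$ on the sphere $|\xi|=\delta_-$.

**Step 5. Proof of (P3) and (P2).** Let $v'>v$. Along a path $x(t)$ in the tube $|\xi|\le\delta_\pm$, the identity (1.3) gives
$$\mp\frac d{dt}\Theta_\pm(t,x(t))\le I_{v'}(x,\dot x)+C(v'-v)r .$$

A path which starts in the $+$ tube and leaves $\Omega$ must cross the boundary of that tube, where $\Theta_+\le V_+$. Letting $v'\downarrow v$ gives $\Theta_+\le V_+$ in the whole tube.

For the $-$ tube, extend a path issued from $x_0$ by the constant $x_0$ in the past. Either it has a last visit to the boundary of the tube, or it stays in the tube and $\Theta_-\to0$ along it at $-\infty$. In both cases we get $\Theta_-\le V_-$ in the tube. This proves (P3).

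Finally, (P3) gives $V_-+V_+>S_0$ on a punctured neighbourhood of $\gamma(0)$ in $\mathcal S$, whose size does not depend on small $v$. On the rest of $\mathcal S$, (a) and (c) give $V^0_-+V^0_+\ge S_0^0+c$. Since $V_\pm\to V_\pm^0$ and $S_0\to S_0^0$ as $v\to0$, (P2) follows. ∎

## References

[1] U. Basu, S. N. Majumdar, A. Rosso, G. Schehr, *Long-time position distribution of an active Brownian particle in two dimensions*, Phys. Rev. E 100 (2019).

[2] F. Bouchet, J. Reygner, *Generalisation of the Eyring–Kramers transition rate formula to irreversible diffusion processes*, Ann. Henri Poincaré 17 (2016).

[3] A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, *Metastability in reversible diffusion processes I*, J. Eur. Math. Soc. 6 (2004).

[4] J. W. Connor, R. J. Hastie, *Relativistic limitations on runaway electrons*, Nucl. Fusion 15 (1975).

[5] E. B. Davies, *Explicit constants for Gaussian upper bounds on heat kernels*, Amer. J. Math. 109 (1987).

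[6] M. V. Day, *On the exponential exit law in the small parameter exit problem*, Stochastics 8 (1983). This is the classical counterpart of Theorem 1 when the whole noise is small.

[7] M. I. Freidlin, A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.

[8] A. Geiseler, P. Hänggi, G. Schmid, *Kramers escape of a self-propelled particle*, Eur. Phys. J. B 89 (2016).

[9] M. Hairer, J. C. Mattingly, *Ergodicity of the 2D Navier–Stokes equations with degenerate stochastic forcing*, Ann. of Math. 164 (2006).

[10] B. Helffer, M. Klein, F. Nier, *Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach*, Mat. Contemp. 26 (2004).

[11] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967).

[12] J. Lee, I. Seo, *Non-reversible metastable diffusions with Gibbs invariant measure I: Eyring–Kramers formula*, Probab. Theory Related Fields 182 (2022).

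[13] D. Le Peutrec, L. Michel, *Sharp spectral asymptotics for nonreversible metastable diffusion processes*, Probab. Math. Phys. 1 (2020).

[14] D. Le Peutrec, L. Michel, B. Nectoux, *Exit time and principal eigenvalue of non-reversible elliptic diffusions*, Comm. Math. Phys. 405 (2024).

[15] D. Le Peutrec, L. Michel, B. Nectoux, *Eyring–Kramers formula for the mean exit time of non-Gibbsian elliptic processes: the non characteristic boundary case*, arXiv:2509.17678.

[16] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).

[17] B. Nectoux, *The Eyring–Kramers formula for non-Gibbsian diffusions in a double-well potential*, arXiv:2612.22087.

[18] J. Ralston, *Gaussian beams and the propagation of singularities*, MAA Stud. Math. 23 (1982).

[19] V. Seinen, P. G. Bolhuis, D. Crommelin, S. Jabbari Farouji, M. Mandjes, *General perturbative framework for kinetics of rare transitions in 1-dimensional active particle systems*, arXiv:2604.15826.

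[20] A. Sharma, R. Wittmann, J. M. Brader, *Escape rate of active particles in the effective equilibrium approach*, Phys. Rev. E 95 (2017).

[21] D. W. Stroock, S. R. S. Varadhan, *On the support of diffusion processes with applications to the strong maximum principle*, Proc. Sixth Berkeley Symp., vol. III (1972).

[22] E. Woillez, Y. Zhao, Y. Kafri, V. Lecomte, J. Tailleur, *Activated escape of a self-propelled particle from a metastable state*, Phys. Rev. Lett. 122 (2019).
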